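\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Doubly slice Montesinos links and free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McCoy and McDonald used Donaldson's theorem to show that many weakly doubly slice Montesinos links with doubly slice components are not strongly doubly slice. We give a short elementary proof. A strong double slicing maps the link group to a free group, and one Fourier coefficient of the image of one curve recovers the parameter of every rational tangle, up to sign. The argument removes a common-factor hypothesis from their theorem and shows that the links are not even boundary links.
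\end{abstract}

\maketitle

\section{Introduction}
A knot in $S^3$ is \emph{doubly slice} if it is the equatorial cross-section of a smooth unknotted 2-sphere in $S^4$. For a 2-component link there are two versions of this notion \cite{McD}. The link is \emph{weakly doubly slice} if it is the cross-section of one unknotted sphere. It is \emph{strongly doubly slice} if it is the cross-section of a 2-component unlink of spheres, with each sphere contributing one component. A weak double slicing orients the link up to overall reversal, that is, it induces a \emph{quasi-orientation}.

The purpose of this paper is to give an elementary proof of the main theorem of McCoy and McDonald \cite[Theorem~1.1]{MM}, which separates these two notions. We obtain it in the following stronger form.

\begin{thm}\label{thm:main}
Suppose that $|p_i/q_i|\geq 2$ for $i=1,\dots,k$ and that no two of the $p_i$ are even. Then the Montesinos link
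\[
L=\M\left(0;\frac{p_1}{q_1},\dots,\frac{p_k}{q_k},-\frac{p_k}{q_k},\dots,-\frac{p_1}{q_1}\right)
\]
has the following properties.
\begin{enumerate}[(i)]
\item It has two components, each of which is a doubly slice knot, and it is weakly doubly slice with both quasi-orientations.
\item If $p_i/q_i\neq\pm p_j/q_j$ for some $i$ and $j$, then it is neither strongly doubly slice nor a boundary link.
\end{enumerate}
\end{thm}

A \emph{boundary link} is one whose components bound disjoint Seifert surfaces. Notation for Montesinos links is fixed in Section~\ref{sec:Montesinos}. In \cite{MM}, part (ii) has the additional hypothesis $\gcd(p_i,p_j)>1$, and its conclusion concerns only strong double slicing.

\begin{exam}
Neither $\M(0;5,\frac52,-\frac52,-5)$ nor the pretzel link $P(3,5,-5,-3)$ is strongly doubly slice. The first link is the basic example of \cite{MM}. The second is one of the cases left open in \cite[Question~2]{MM}.
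\end{exam}

The original proof of (ii) embeds the double branched cover of $L$ in $S^1\times S^3$ and then classifies the Seifert fibered spaces admitting embeddings of this kind \cite[Theorem~1.6]{MM}. That classification rests on Donaldson's theorem \cite{Don}, Aceto's description of the Seifert fibered spaces bounding a rational homology $S^1\times B^3$ \cite{Ace}, and a lattice inequality of Issa and McCoy \cite{IM}. We use none of these results, and we do not reprove the classification. Our proof of (i) is essentially the one in \cite{MM}.

The starting point for (ii) is the known fact that strongly doubly slice links are boundary links, which Conway and Orson \cite{CO} used as an obstruction. The closest earlier result is due to Jung, Kang and Kim \cite[Theorem~2.1]{JKK}. Using Fox calculus, they showed that $P(2m+1,2n,-2n,-2m-1)$ is not a boundary link when $m,n\geq1$ and $2(2m+1)\nmid n$. They conjectured that none of the pretzel links obstructed in \cite{MM} is a boundary link, and Theorem~\ref{thm:main} confirms this.

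\subsection{Words in the free group}
The new ingredient is a computation in the free group $F$ on generators $a,b$. Write $\zeta_N=\exp(2\pi\sqrt{-1}/N)$. Any $w\in F$ is conjugate to a cyclically reduced word $c_0^{\sigma_0}\cdots c_{N-1}^{\sigma_{N-1}}$ with $c_j\in\{a,b\}$ and $\sigma_j=\pm1$. We set
\[
\Phi(w)=\Bigl|\,\sum_{j=0}^{N-1}\sigma_j\,\zeta_N^{\,j}\,\Bigr|,
\]
with $\Phi(1)=0$. The cyclically reduced word is unique up to cyclic permutation, which multiplies the sum by a root of unity. Inverting the word conjugates the sum and multiplies it by $-\zeta_N^{-1}$. So $\Phi$ is well defined, and is unchanged by conjugation and inversion.

For coprime integers $p\geq2$ and $r$, put
\[
w_{r/p}(x,y)=x^{\eps_0}y^{\eps_1}x^{\eps_2}\cdots y^{\eps_{2p-1}},
\qquad\text{where}\quad \eps_j=(-1)^{\lfloor jr/p\rfloor}.
\]
This is the classical relator of a 2-bridge link group; see Riley \cite[Proposition~1]{Ril} and Lee--Sakuma \cite[Sections~3 and~4]{LS}. Note that
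\begin{equation}\label{eq:shift}
\eps_{j+p}=(-1)^r\eps_j .
\end{equation}

\begin{thm}\label{thm:word}
Let $p\geq2$ and $qr\equiv1\pmod{2p}$. Suppose that each of $x,y\in F$ is conjugate to $a$ or to $b$. Then
\[
\Phi\bigl(w_{r/p}(x,y)\bigr)=
\begin{cases}
\dfrac{2}{|\sin(\pi q/2p)|}&\text{if }x\neq y,\\[2ex]
0&\text{if }x=y.
\end{cases}
\]
\end{thm}

The point is that the first value does not depend on $x$ and $y$. A Montesinos link has a curve $h$ which encircles each of its rational tangles, and a strong double slicing sends $h$ to an element of $F$. Each tangle expresses this element as a word $w_{r/p}(x,y)$, and all these words must have the same value of $\Phi$.

\subsection{Structure}
Section~\ref{sec:constructions} constructs the weak double slicings, and Section~\ref{sec:obstructions} recalls the homomorphism to $F$. Section~\ref{sec:Montesinos} deduces Theorem~\ref{thm:main} from Theorem~\ref{thm:word}, which is proved in Section~\ref{sec:words}. Section~\ref{sec:questions} lists two questions.

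\section{Constructing weak double slicings}\label{sec:constructions}
We use Zeeman's theorem on twist spinning \cite{Zee}. Let $A$ be an arc properly embedded in a 3-ball $B'$, with its ends at the poles. Let $\theta_t$, for $t\in S^1$, be a loop of rotations of $B'$ making one full turn about the polar axis. The theorem says that the sphere
\[
S=\Bigl(\bigcup_{t\in S^1}\theta_t(A)\times\{t\}\Bigr)\cup(\partial A\times D^2)
\;\subseteq\;(B'\times S^1)\cup(\partial B'\times D^2)=S^4
\]
is unknotted. The next statement is \cite[Theorem~1.5]{MM}, and we include a proof for completeness.

\begin{prop}\label{prop:double}
Let $T$ be a tangle in a 3-ball $B$ with no closed components. For any orientation of the double of $T$, there is an oriented unknotted sphere in $S^4$ having this oriented link as its cross-section.
\end{prop}

\begin{proof}
The orientation of the double restricts to one of $T$. Place $B$ inside a larger ball $B'$. Working outside $B$, join the arcs of $T$ head to tail to form one oriented arc $A$ running from pole to pole. Form the sphere $S$ above, choosing $\theta_t$ to be the identity for $t$ near a closed interval $J\subset S^1$.

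The 4-ball $B\times J$ meets $S$ in $T\times J$. After rounding corners, its boundary therefore meets $S$ transversely in $\partial(T\times J)$, which is the double of $T$. Since $A$ is coherently oriented, an orientation of $S$ induces the required orientation on all components at once. Finally, by the disc theorem \cite{Pal}, an ambient isotopy carries this 4-ball onto a hemisphere of $S^4$.
\end{proof}

\section{Obstructing strong double slicing}\label{sec:obstructions}
The following standard lemma is all that we need to know about a strong double slicing. The case of boundary links goes back to Smythe \cite{Smy}. A meridian of an oriented link $L$ is \emph{positive} if its linking number with $L$ is $+1$.

\begin{lem}\label{lem:rho}
Let $L=L_1\cup L_2$ be an oriented link which is strongly doubly slice or is a boundary link. Then there is a homomorphism $\rho\colon\pi_1(S^3\setminus L)\to F$ sending positive meridians of $L_1$ to conjugates of $a$ and positive meridians of $L_2$ to conjugates of $b$.
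\end{lem}

\begin{proof}
Suppose that $L_i=S_i\cap S^3$, where $S_1\cup S_2$ is an unlink in $S^4$. The fundamental group of the complement of this unlink is free on a meridian $a$ of $S_1$ and a meridian $b$ of $S_2$. A meridian of $L_i$ is also a meridian of $S_i$. So, once $a$ and $b$ are suitably oriented, inclusion induces the required map.

If instead $L_1$ and $L_2$ bound disjoint oriented surfaces, send a loop to the word in $a$ and $b$ that records its signed intersections with them.
\end{proof}

\section{Montesinos links}\label{sec:Montesinos}
We begin by fixing notation. The quotient of the $(u,v)$-plane by the group generated by the half-turns about the points of $\Z^2$ is a sphere with four marked points. Identify it with the boundary of a ball, so that lattice points with $u$ even give the two left endpoints of a tangle and those with $u$ odd give the two right endpoints.

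For coprime $p$ and $q$, the lines of direction $(p,q)$ through lattice points project to two disjoint arcs. Pushing their interiors into the ball gives the \emph{$p/q$ rational tangle}. We always take $p\geq2$ and let $q$ carry the sign. If $p$ is odd, then both arcs run from left to right. If $p$ is even, then one arc joins the left endpoints and the other joins the right endpoints. The \emph{belt} of the tangle is the image of the line $u=\frac12$, a circle separating the left endpoints from the right ones.

To form $\M(0;\frac{p_1}{q_1},\dots,\frac{p_n}{q_n})$, cut a standard solid torus $V\subseteq S^3$ along meridian discs into $n$ balls. Fill them in order with the $p_i/q_i$ tangles $R_i$, joining the right endpoints of each tangle to the left endpoints of the next without adding crossings. This agrees with \cite{MM} up to a choice of mirror image, which affects none of our statements. We write $h$ for a meridian circle on $\partial V$. The belt of every $R_i$ is isotopic to $h$ in the link complement.

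The next lemma is the usual derivation of the 2-bridge relator, as in \cite{LS}, with attention paid to orientations.

\begin{lem}\label{lem:belt}
Let $L$ be a Montesinos link, oriented so that $\lk(h,L)=0$, and let $R$ be one of its tangles, with parameter $p/q$. Then there are positive meridians $x,y\in\pi_1(S^3\setminus L)$, one for each arc of $R$, and an odd integer $r$ with $qr\equiv1\pmod p$, such that $h^{\pm1}$ is conjugate to $w_{r/p}(x,y)$.
\end{lem}

\begin{proof}
Choose $r$ and $s$ with $qr-ps=1$, and change coordinates on the plane by the matrix
\[
\begin{pmatrix}-q&p\\-s&r\end{pmatrix}\in GL_2(\Z).
\]
It sends $(p,q)$ to $(0,1)$, so the arcs of $R$ are now pushed in from the images of the lines $u=0$ and $u=1$. The belt is now the image of the line $v=(ru+\frac12)/p$, and it closes up when $u$ increases by $2p$.

Pushing in the two arcs sweeps out two disjoint discs, and cutting the tangle complement along them leaves a simply connected space. Hence a loop is represented by the word that records its signed intersections with these discs, written in the dual meridians $x$ and $y$. For a loop on the boundary sphere, a crossing of the line $u=j$ records $x^{\pm1}$ if $j$ is even and $y^{\pm1}$ if $j$ is odd. The half-turns reverse the direction of crossing. So we may orient $x$ and $y$ in such a way that a crossing from left to right at height $v$ has exponent $(-1)^{\lfloor v\rfloor}$. The belt crosses $u=j$ at height $(jr+\frac12)/p$, whose integer part is $\lfloor jr/p\rfloor$. It therefore reads $w_{r/p}(x,y)$.

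It remains to adjust signs. Since $w_{r/p}(x,y)=w_{(r+p)/p}(x,y^{-1})$, we may assume that $x$ and $y$ are both positive or both negative. Then
\[
\eps_0+\dots+\eps_{2p-1}=\pm\lk(h,L)=0.
\]
If $r$ were even, then $p$ would be odd and \eqref{eq:shift} would make this sum twice an odd number. So $r$ is odd. Now \eqref{eq:shift} shows that a cyclic shift by $p$ letters turns $w_{r/p}(x,y)$ into $w_{r/p}(x^{-1},y^{-1})$ or $w_{r/p}(y^{-1},x^{-1})$. Thus we may take both meridians to be positive.
\end{proof}

The obstruction applies to every 2-component Montesinos link, whatever the order of its parameters.

\begin{prop}\label{prop:obstruction}
Let $L=\M(0;\frac{p_1}{q_1},\dots,\frac{p_n}{q_n})$ have two components. If $L$ is strongly doubly slice or is a boundary link, then $q_i/p_i\equiv\pm q_j/p_j\pmod 1$ for all $i$ and $j$.
\end{prop}

\begin{proof}
First we orient $L$ so that $\lk(h,L)=0$. If some $p_i$ is even, then the meridian disc to the left of $R_i$ meets $L$ in the two ends of a single arc of $R_i$, so any orientation will do. Otherwise each component runs once around $V$, and we orient the two components in opposite directions.

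Take $\rho$ from Lemma~\ref{lem:rho} and put $c=\Phi(\rho(h))$. Apply Lemma~\ref{lem:belt} to each $R_i$ to obtain $x_i$, $y_i$ and $r_i$. As $r_i$ is odd and prime to $p_i$, it has an inverse $q_i'$ modulo $2p_i$, and $q_i'\equiv q_i\pmod{p_i}$. For every $i$, Theorem~\ref{thm:word} gives
\begin{equation}\label{eq:c}
c=\frac{2}{|\sin(\pi q_i'/2p_i)|}\ \text{ if }\rho(x_i)\neq\rho(y_i),
\qquad
c=0\ \text{ if }\rho(x_i)=\rho(y_i).
\end{equation}

Consecutive tangles share endpoints, so if each tangle lay in a single component then $L$ would be connected. Hence some $R_i$ meets both components. For this $i$, one of $\rho(x_i)$ and $\rho(y_i)$ is conjugate to $a$ and the other to $b$, so $c\neq0$. It follows that the first case of \eqref{eq:c} holds for every $i$. Thus $\cos(\pi q_i'/p_i)=1-8/c^2$ is independent of $i$, which means that $q_i'/p_i\equiv\pm q_j'/p_j\pmod 2$ for all $i$ and $j$. Reducing modulo 1 completes the proof.
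\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T=R_1\cup\dots\cup R_k$. Reflection from left to right takes the $p/q$ tangle to the $-p/q$ tangle, so $L$ is the double of $T$. A closed component of $T$ would have to turn back in both the first and the last tangle that it visits, and this would require two of the $p_i$ to be even. Hence $T$ consists of two arcs and $L$ has two components. Applying Proposition~\ref{prop:double} to $T$ gives weak double slicings with both quasi-orientations. Applying it to each arc of $T$ separately shows that both components are doubly slice. This proves (i).

For (ii), suppose that $L$ is strongly doubly slice or is a boundary link. By Proposition~\ref{prop:obstruction}, all the numbers $q_i/p_i$ lie at the same distance from $\Z$. Since $|q_i/p_i|\leq\frac12$, this distance is $|q_i/p_i|$. Therefore $p_i/q_i=\pm p_j/q_j$ for all $i$ and $j$.
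\end{proof}

\begin{exam}
For $\M(0;5,\frac52,-\frac52,-5)$ we may take $q_1'=1$ and $q_2'=-3$. If $\rho$ existed, the first tangle would give $c=2\sqrt5+2$ and the second would give $c=2\sqrt5-2$.
\end{exam}

\section{Words in the free group}\label{sec:words}
We now carry out the computation on which the obstruction depends. The letters that come from conjugators repeat periodically, and so cancel out of the sum defining $\Phi$. What remains is a Fourier coefficient of a square wave.

\begin{proof}[Proof of Theorem~\ref{thm:word}]
Both $q$ and $r$ are odd. If $x=y$, then \eqref{eq:shift} gives $w_{r/p}(x,y)=1$, so assume that $x\neq y$.

Conjugating $x$ and $y$ simultaneously, we may write $x=s$ and $y=gtg^{-1}$, where $s,t\in\{a,b\}$ and $g$ is a reduced word. Do this with $g$ as short as possible. Then $g$ does not begin with $s^{\pm1}$ or end with $t^{\pm1}$. Moreover, if $g$ is empty then $s\neq t$. Consequently
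\[
w_{r/p}(x,y)=
(s^{\eps_0}\,g\,t^{\eps_1}g^{-1})\,(s^{\eps_2}\,g\,t^{\eps_3}g^{-1})\cdots
(s^{\eps_{2p-2}}\,g\,t^{\eps_{2p-1}}g^{-1})
\]
is cyclically reduced as written. Its length is $N=2pd$, where $d=|g|+1$.

Each letter of $g$ or $g^{-1}$ in the first bracket recurs in all $p$ brackets, at intervals of $2d$. Since $\zeta_N^{2d}=\zeta_p$ and $p\geq2$, its total contribution to the sum is a multiple of
\[
1+\zeta_p+\dots+\zeta_p^{\,p-1}=0.
\]
The remaining letters have exponents $\eps_j$ and lie in positions $jd$. Writing $\omega=\zeta_N^{d}=\zeta_{2p}$, we conclude that
\[
\Phi\bigl(w_{r/p}(x,y)\bigr)=\Bigl|\sum_{j=0}^{2p-1}\eps_j\,\omega^j\Bigr|.
\]

Substitute $j\equiv mq\pmod{2p}$ with $0\leq m<2p$. Then $jr\equiv m\pmod{2p}$, so $\eps_j=1$ for $m<p$ and $\eps_j=-1$ for $m\geq p$. Since $\omega^{pq}=-1$, we obtain
\[
\sum_{j=0}^{2p-1}\eps_j\,\omega^j
=\sum_{m=0}^{p-1}\omega^{mq}-\sum_{m=p}^{2p-1}\omega^{mq}
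=2\sum_{m=0}^{p-1}\omega^{mq}
=\frac{4}{1-\omega^q}.
\]
The theorem follows because $|1-\omega^q|=2\,|\sin(\pi q/2p)|$.
\end{proof}

\section{Further questions}\label{sec:questions}
Proposition~\ref{prop:obstruction} answers \cite[Question~2]{MM} in the negative unless all the parameters agree up to sign. It says nothing about the order in which the signs occur. For odd $p$, the links $\M(0;\frac pq,-\frac pq,\dots,\frac pq,-\frac pq)$ are strongly doubly slice \cite[Section~4]{MM}, and McDonald conjectured that among odd pretzel links the signs must alternate in this way \cite[Conjecture~7]{McD}.

\begin{question}
Does the complex sum underlying $\Phi$, before taking its absolute value, force the signs to alternate?
\end{question}

Our argument takes place in the link complement, so it gives no information about embeddings of the double branched cover.

\begin{question}
Can the embedding classification \cite[Theorem~1.6]{MM} also be proved without gauge theory?
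\end{question}

\end{document}
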